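\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ct}{\mathfrak{c}}
\newcommand{\sR}{{\diagup}}
\newcommand{\sL}{{\diagdown}}
\newcommand{\sE}{{\square}}

\title{Quadratic edge density of simple drawings\\ with a forbidden cell of size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cells of a connected drawing of a graph are classified by the sequence of vertices and crossings on their boundary. Hahn, Ueckerdt, and Vogtenhuber [JGAA 2026] asked how many edges a simple $n$-vertex drawing can have if one cell type is forbidden. They found the order of growth for all types except the two of size four. For the quadrilateral with four crossings, their lower bound is $6n-12$, and they asked whether the truth is quadratic. For the triangle with one vertex and two crossings, their lower bound is $\Omega(n^{3/2})$, and they conjectured a quadratic one.

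We settle both cases by constructing, for each of the two types, simple drawings with $\Omega(n^2)$ edges that avoid it. Consequently, the edge density is linear if the forbidden cell is the triangle or the pentagon without incident vertices, and it is quadratic for every other cell type.
\end{abstract}

\section{Introduction}

A standard way to generalize planarity is to allow crossings but exclude some local pattern. The first question about such a drawing style is its \emph{edge density}, the largest number of edges in a drawing on $n$ vertices. A single cell is about as local as a pattern can be, and yet excluding one can have a strong effect. Ackerman and Tardos~\cite{AT} showed that a non-homotopic drawing has at most $8n-20$ edges if none of its cells is a triangle formed by three crossings.

Hahn, Ueckerdt, and Vogtenhuber~\cite{HUV} took up this question for all cell types. We write $3_0$, $4_0$, and $5_0$ for the triangle, quadrilateral, and pentagon whose corners are all crossings, and $4_1$ for the triangle whose corners are one vertex and two crossings. It is shown in~\cite{HUV} that forbidding $5_0$ also forces a linear number of edges, while every type other than these four can be avoided in simple drawings of large complete graphs. The types $4_0$ and $4_1$ are the subject of the first open problem and of the conjecture of that paper, respectively.

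\paragraph*{Our contribution.}
We answer the problem affirmatively (Construction~\ref{con:40}) and prove the conjecture (Construction~\ref{con:41}). Together with the earlier bounds in Table~\ref{tab:summary}, this gives the order of growth for every cell type.

\begin{theorem}\label{thm:main}
Let $\ct$ be a cell type. The edge density of simple $\ct$-free drawings is $\Theta(n)$ if $\ct\in\{3_0,5_0\}$, and $\Theta(n^2)$ otherwise. The same holds for non-homotopic drawings of simple graphs.
\end{theorem}

For $4_0$, no superlinear bound was known even for non-homotopic drawings of multigraphs, where the best construction had $9n-18$ edges~\cite{HUV}. We do not optimize constants.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c}
\toprule
Forbidden cell & Previous lower bound & New lower bound & Upper bound\\
\midrule
$3_0$ & $7n-30$ \cite{AT,HUV} & & $7n-20$ \cite{AT}\\
$4_0$ & $6n-12$ \cite{HUV} & $\bm{\Omega(n^2)}$ (Construction~\ref{con:40}) & $\binom n2$\\
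$4_1$ & $\Omega(n^{3/2})$ \cite{HUV} & $\bm{\Omega(n^2)}$ (Construction~\ref{con:41}) & $\binom n2$\\
$5_0$ & $6n-12$ \cite{HUV} & & $6n-12$ \cite{HUV}\\
Others & $\binom n2$ \cite{HUV} & & $\binom n2$\\
\bottomrule
\end{tabular}
\caption{Edge densities of simple drawings with one forbidden cell type. The new bounds hold for all sufficiently large $n$. For non-homotopic drawings, the two linear upper bounds are $8n-20$~\cite{AT} and $6n-12$~\cite{HUV}.}
\label{tab:summary}
\end{table}

\paragraph*{Related work.}
The closest results are the $4_1$-free drawings with $\Omega(n^2)$ edges in~\cite{HUV}, which are either not simple or drawn on the torus. They are obtained by routing many edges through each vertex and then moving them off it, so that the edges at the vertex have different first crossings. We borrow this idea. What is new in our $4_1$-free construction is a suitable system of great-circle arcs on the sphere.

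Counting cells by type is central to the Density Formula~\cite{Density} and has a long tradition for pseudolines, where simple arrangements without quadrilaterals are known~\cite{Harborth}. Such an arrangement needs two vertices per curve to become a drawing, whereas we have to attach $\Omega(n^2)$ curves to only $n$ vertices. Our curves are zigzags of plane graphs, a classical notion; see for example~\cite{DD}. We also use standard facts on periodic permutations~\cite[Section~8.3]{BB}, odd-even transposition sort~\cite{Knuth}, and the sequence of orders obtained by projecting a point set to a rotating line~\cite{GP}.

\paragraph*{Outline.}
Section~\ref{sec:prelims} fixes the terminology. Sections~\ref{sec:40} and~\ref{sec:41} treat the types $4_0$ and $4_1$ and can be read independently. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries: Drawings, Zigzags, and Rows}\label{sec:prelims}

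We use the conventions of~\cite{HUV}. Drawings are connected and lie on the sphere. Edges are simple arcs that pass through no vertex, and no three edges cross in one point. A drawing is \emph{simple} if two edges never share more than one point, common endpoints included. It is \emph{non-homotopic} if every region bounded by two parts of edges contains a vertex or a crossing. Simple drawings are non-homotopic. The \emph{cells} are the components of the complement of the drawing, and a drawing is \emph{$\ct$-free} if no cell has type $\ct$.

\begin{observation}\label{obs:subdivide}
Subdividing an edge segment by a new vertex keeps a drawing simple. It creates no $4_0$-cell and destroys those along the segment. If the segment is incident to a vertex, it creates no $4_1$-cell either.
\end{observation}

For two oriented curves, we say that $\gamma$ \emph{passes} $\gamma'$ at a crossing if it moves from the left of $\gamma'$ to its right.

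\paragraph*{Zigzags.}
Let $T$ be a connected plane graph. Put a crossing on every edge of $T$, and cut off every corner of every face by an arc joining the crossings on its two sides. Going straight through the crossings, these arcs form curves, the \emph{zigzags} of $T$. Thus a zigzag that has cut off one end of an edge next cuts off the other end, in the adjacent face. The cells formed by the zigzags are one $j$-gon for each face of length $j$ and one $j$-gon for each vertex of degree $j$.

The \emph{$s$-fold subdivision} of a triangulation cuts each triangle into $s^2$ triangles in the usual way. All new interior vertices have degree $6$. Each zigzag is replaced by $s$ parallel curves, and each crossing by $s^2$ crossings with the same orientation.

\paragraph*{Rows.}
We often build $T$ row by row. Consider a horizontal path, whose edges we call \emph{sites}. Two zigzags leave each site upwards: the \emph{right-goer}, which next cuts off the right end of the site, and the \emph{left-goer}. A \emph{row} puts one tile on each site and glues neighboring tiles along their sides. A tile is a square with diagonal $\sR$, a square with diagonal $\sL$, an empty square $\sE$, or a triangle. The top edges of the squares are the sites for the next row. Following the arcs gives these rules.

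\begin{observation}\label{obs:rows}
In a row, the right-goer of a $\sL$-tile stays at its site. Every other right-goer moves right to the next tile that is not a $\sL$-tile, passing the right-goers in between. Symmetrically, the left-goer of a $\sR$-tile stays, and every other left-goer moves left to the next tile that is not a $\sR$-tile. Curves arriving at a square keep their role, and the two curves arriving at a triangle are joined. When a right-goer and a left-goer cross, the former passes the latter.
\end{observation}

\section{Drawings without $4_0$-Cells}\label{sec:40}

\begin{construction}\label{con:40}
For every sufficiently large $n$, some simple $4_0$-free drawing has $n$ vertices and $\Omega(n^2)$ edges.
\end{construction}

Throughout this section, $d\ge3$ is a power of $3$ and $N=d^2$. All implied constants are independent of $d$. We construct a drawing with $O(d)$ vertices and at least $N$ edges.

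The zigzags of the triangular lattice form only triangles and hexagons. We modify the lattice by gadgets (Section~\ref{sec:gadgets}), which let us permute $N$ parallel curves arbitrarily within distance $O(N)$ (Section~\ref{sec:rearrange}) and gather $d$ curves in a vertex. In this way we cut all curves of a cylindrical band into edges (Section~\ref{sec:band}). Finally, we close the cylinder by two caps (Section~\ref{sec:caps}).

\subsection{Three Gadgets}\label{sec:gadgets}

The triangular lattice has vertex set $\{x\in\Z^3: x_1+x_2+x_3=0\}$ and edge directions
\[
e_1=(0,1,-1),\qquad e_2=(-1,0,1),\qquad e_3=e_1+e_2.
\]
We draw $e_3$ upwards, $e_1$ up and to the right, and $e_2$ up and to the left. For $y\in\Z$, the strip $y\le x_i\le y+1$ is \emph{lane $y$ of direction $i$}. It contains one zigzag, which we orient along $e_i$. Lane numbers increase to the right in directions $1$ and $2$, and to the left in direction $3$.

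Let $K$ be a lattice polygon that meets each zigzag in at most one arc. A \emph{gadget} replaces the inside of $K$ by another plane graph such that
\begin{enumerate}
\item[(G1)] a curve entering on a lane of direction $i$ leaves on a lane of direction $i$, in the forward sense, which defines a permutation $\pi_i$ of these lanes, and
\item[(G2)] the number of edges grows by the total number of inversions of $\pi_1,\pi_2,\pi_3$.
\end{enumerate}

\begin{lemma}\label{lem:gadget}
After one gadget is inserted, all zigzags are simple unbounded curves. Two of them cross exactly once if they have different directions or are inverted by some $\pi_i$, and are disjoint otherwise.
\end{lemma}
\begin{proof}
Among the curves through $K$, the listed pairs have to cross because of the order of their ends at infinity. Each edge carries one crossing, so by (G2) there are no further crossings among these curves, and no closed zigzags. A zigzag missing $K$ has $K$ on one side. In each other direction, it therefore crosses either all the halves entering $K$ or all the halves leaving $K$, once each.
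\end{proof}

\paragraph*{The exchange gadget $\Delta(a,b)$.}
Let $K$ be a lattice triangle of side $a+b$. Replace it by the lattice hexagon with angles $120^\circ$ and sides $a,b,a,b,a,b$, gluing two consecutive sides to each side of $K$. The corners of the hexagon get degrees $5$ and $7$, and all other degrees are $6$. We gain $ab$ vertices and hence $3ab$ edges.

In the hexagon, the zigzags join each side to the next side but one, in parallel. Hence, when traveling along $e_1$, $e_2$, or $-e_3$, the curves on the first $a$ lanes change places with those on the following $b$ lanes, for a suitable choice between the two gluings. So (G1) and (G2) hold. Along $e_3$, the roles of $a$ and $b$ are reversed. If $y_i$ is the first lane of direction $i$ through $K$, then
\begin{equation}\label{eq:triangle}
y_1+y_2+y_3=-(a+b)\qquad\text{or}\qquad y_1+y_2+y_3=-2(a+b),
\end{equation}
according to the way the triangle points.

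\paragraph*{The mirror gadget.}
Start with $\Delta(d,d)$. Let $o$ be the center of the hexagon, let $u$ be a corner of $K$, and let $i$ be the direction of the side of $K$ opposite to $u$. View the rhombus with short diagonal $ou$ as a $d\times d$ grid of $\sR$-tiles, with $o$ at the bottom left and $u$ at the top right. Its left-goers are the $2d$ curves of direction $i$. Its right-goers form two blocks of $d$ curves, one from each other direction. Now change the $d$ tiles along $ou$ to $\sE$ and all other tiles of the rhombus to $\sL$.

By Observation~\ref{obs:rows}, the left-goers no longer cross each other, so $\pi_i$ is the identity. Each block of right-goers joins the same two sides of the rhombus as before, but is reversed. So in each of the other two directions, two blocks change places and one of them is reversed. There are $2d^2+2\binom d2=3d^2-d$ inversions, as required by (G2).

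Every vertex has degree at least $5$: the degrees of $o$ and $u$ become $5$ and $6$, the other two corners gain an edge, and the remaining vertices lose at most one. The only quadrilateral cells thus come from the $d$ empty squares. They all meet the segment $ou$, which we call the \emph{slit}. The slit crosses each of the $2d$ curves of direction $i$ once, in their order, and no other curve.

\paragraph*{The switch gadget.}
Let $K$ be bounded by the walk $3e_1,\,-3e_2,\,7e_3,\,-3e_1,\,3e_2,\,-7e_3$. It contains $47$ lattice points, $26$ of them on the boundary, and hence $112$ edges. It meets $10$, $10$, and $6$ lanes of directions $1$, $2$, and $3$. Replace it by the grid with six columns and seven rows in Table~\ref{tab:switch}, and delete the edge between the two empty squares, so that they form a hexagonal face. This graph has $48+49-1+40=136$ edges.

\begin{table}[htb]
\centering
$\begin{array}{c|cccccc|cccccc|cccccc|cc}
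\toprule
\text{Row}&\multicolumn{6}{c|}{\text{Tiles}}&\multicolumn{6}{c|}{\text{Right-goers above}}&\multicolumn{6}{c|}{\text{Left-goers above}}&\multicolumn{2}{c}{\text{Out}}\\
\midrule
7&\sR&\sR&\sL&\sL&\sL&\sL&\alpha_{10}&\alpha_9&\alpha_7&2&1&6&4&5&3&\beta_9&\beta_8&\beta_{10}&\alpha_8&\beta_4\\
6&\sR&\sR&\sR&\sL&\sE&\sR&\alpha_9&\alpha_8&\alpha_7&2&1&6&4&5&\beta_4&3&\beta_9&\beta_8&\alpha_2&\beta_5\\
5&\sR&\sR&\sR&\sR&\sE&\sL&\alpha_8&\alpha_7&1&2&6&\alpha_2&4&5&\beta_4&\beta_5&3&\beta_8&\alpha_3&\beta_6\\
4&\sR&\sR&\sR&\sR&\sR&\sR&\alpha_7&1&2&3&\alpha_3&\alpha_2&4&5&\beta_4&\beta_5&\beta_6&6&\alpha_6&\beta_7\\
3&\sL&\sL&\sL&\sL&\sL&\sR&1&2&3&\alpha_3&\alpha_2&\alpha_6&4&5&\beta_4&\beta_5&\beta_6&6&\alpha_5&\beta_3\\
2&\sL&\sL&\sL&\sL&\sL&\sR&1&2&3&\alpha_3&\alpha_2&\alpha_5&\beta_3&4&5&\beta_4&\beta_5&6&\alpha_4&\beta_2\\
1&\sL&\sL&\sL&\sL&\sL&\sR&1&2&3&\alpha_3&\alpha_2&\alpha_4&\beta_2&\beta_3&4&5&\beta_4&6&\alpha_1&\beta_1\\
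\midrule
\text{Start}&&&&&&&1&2&3&\alpha_3&\alpha_2&\alpha_1&\beta_1&\beta_2&\beta_3&4&5&6&&\\
\bottomrule
\end{array}$
\caption{The switch gadget, to be read from bottom to top. In row $j$, curve $\alpha_{j+3}$ enters from the left and $\beta_{j+3}$ from the right. The last two columns show the curves leaving through the sides.}
\label{tab:switch}
\end{table}

The table traces the curves $\alpha_j$ of direction $1$, $\beta_j$ of direction $2$, and $1,\dots,6$ of direction $3$. It follows Observation~\ref{obs:rows} with one change: because of the deleted edge, the curves $3$ and $6$ arriving at the empty square in row $5$ turn back, and so swap their roles. The three families leave in the orders
\[
(1,4,5,6,3,2,8,7,9,10),\qquad(1,2,3,7,6,5,4,9,8,10),\qquad(4,5,3,2,1,6).
\]
These have $8+7+9=136-112$ inversions, so we have a gadget.

The surrounding lattice continues the grid by rows $\sL\sL\sL\sR\sR\sR$ above and below, and by columns of equal tiles on both sides. One reads off the table that every grid vertex lies on a diagonal, and that both ends of the deleted edge lie on two. So all degrees are at least $5$.

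The switch is \emph{turned on} by adding the diagonal $\sL$ to the empty square in row $6$. This splits the hexagon into a triangle and a pentagon and makes the curves $1$ and $6$ cross. The last order becomes $(4,5,3,2,6,1)$, so we again have a gadget. Neither version has a quadrilateral cell. Using the symmetries of the lattice, we can let the six curves run forwards in any of the three directions, numbered by increasing or by decreasing lanes.

\subsection{Rearranging Curves}\label{sec:rearrange}

Each gadget acts on several directions at once. To make these side effects harmless, we color the curves and let different colors overtake each other in only one way. Put
\[
(p_1,p_2,p_3)=(31,34,65),\qquad P=p_2e_1-p_1e_2=(p_1,p_2,-p_3).
\]
The $p_i$ are pairwise coprime and not divisible by $3$. The \emph{height} of a point is $p_1x_2-p_2x_1$. It is invariant under $P$ and increases along each $e_i$.

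A \emph{$g$-chain} consists of all translates of a gadget by multiples of $gP$. Our gadgets will meet at most $gp_i$ lanes of direction $i$, so the translates use disjoint lanes. As the $p_i$ are coprime, we have the following freedom.

\begin{observation}\label{obs:place}
Let $g\in\{1,3\}$. Suppose that a gadget has first lanes $y_1,y_2,y_3$ and that $\sum y_i'\equiv\sum y_i\pmod g$. Then some translate has first lanes congruent to $y_i'$ modulo $gp_i$ for all $i$. Such translates exist within distance $O(1)$ of every height.
\end{observation}

\paragraph*{Layouts.}
Fix a direction $i$ and write $p=p_i$. We label its curves by pairs $(c,\nu)$ of a \emph{color} $c\in\{1,\dots,p\}$ and a \emph{number} $\nu\in\Z$. A \emph{layout} is a bijection $\lambda$ from labels to lanes that is increasing in $\nu$. It is \emph{$g$-periodic} if
\[
\lambda(c,\nu+g)=\lambda(c,\nu)+gp\qquad\text{and}\qquad\sum_{c}\sum_{\nu=0}^{g-1}\lambda(c,\nu)=\binom{gp}{2}.
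\]
The second condition is a normalization. Given the first, it can be met by shifting the numbers of any one color. A layout has \emph{scale $s$} if it arises from a $1$-periodic layout $\lambda$ by $s$-fold subdivision, that is, if it maps $(c,s\nu+r)$ to $s\lambda(c,\nu)+r$ for $0\le r<s$.

A crossing of two curves of the same direction and different colors is \emph{legal} if the smaller color was on the smaller lane before the crossing. A \emph{$g$-exchange at $z$} swaps the curves on lanes $z'-1$ and $z'$ for all $z'\equiv z\pmod{gp}$. A legal $g$-exchange preserves $g$-periodicity and raises
\[
\Phi_g(\lambda)=\sum_{c<c'}\ \sum_{\nu=0}^{g-1}\max\{\nu':\lambda(c',\nu')<\lambda(c,\nu)\}
\]
by one. Note that $\Phi_3$ is divisible by $3$ for layouts of scale $3$ or $1$, since each inner sum then has three equal or three consecutive terms.

For a $g$-periodic layout $\lambda$ and a multiple $t$ of $g$, let $\lambda^{[t]}(c,\nu)=\lambda(c,\nu+t(p+1-2c))$. This is a $g$-periodic layout, which differs from $\lambda$ only in that numbers are shifted by multiples of $t$.

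\begin{lemma}\label{lem:sort}
Let $\lambda,\mu$ be $g$-periodic, and let $t>\max|\lambda-\mu|$ be a multiple of $g$. Then $\mu^{[t]}$ is reached from $\lambda$ by exactly $\Phi_g(\mu^{[t]})-\Phi_g(\lambda)$ legal $g$-exchanges.
\end{lemma}
\begin{proof}
From $\lambda$ to $\mu^{[t]}$, curves of smaller color have larger displacement. So every pair that is ordered differently in the two layouts may cross legally. Swap such pairs on adjacent lanes, periodically, as long as there are any. This reduces the finite number of such pairs per period and creates no new ones. In the end the layouts differ by a shift, which is zero by the normalization.
\end{proof}

\begin{lemma}\label{lem:pad}
Let $g\in\{1,3\}$ and let $\lambda,\mu$ be $g$-periodic. Suppose that the colors in $\mu$ strictly increase along the lanes $kp+10,\dots,kp+p-1$ for every $k$. Then, for every sufficiently large $L$, exactly $L$ legal $g$-exchanges lead from $\lambda$ to a layout that agrees with $\mu$ on all lanes $kp,\dots,kp+9$, in colors and in numbers modulo $g$.
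\end{lemma}
\begin{proof}
First go to some $\mu^{[t]}$. Moving color $1$ up and color $p$ down by $gp$ lanes takes $2g^2(p-1)$ legal $g$-exchanges, and preserves the color and the number modulo $g$ on each lane. Repeat this until fewer than $2g^2(p-1)$ exchanges are left. Spend these inside the increasing stretches, which allow $g\binom{p-10}{2}\ge2g^2(p-1)$ of them, as $p\ge31$.
\end{proof}

\paragraph*{Passages.}
A \emph{state} consists of one layout per direction, and it has scale $s$ if all three layouts do. A \emph{passage} from one state to another is a slab of the lattice between two heights, with finitely many chains at disjoint heights, that transforms the first state into the second. All crossings between different colors of one direction must be legal. Two curves of the same color trade their numbers if they cross, and the passage is \emph{plain} if this never happens.

By~\eqref{eq:triangle} and Observation~\ref{obs:place}, one chain of gadgets $\Delta(1,1)$ performs
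\begin{enumerate}
\item[(E1)] any three $1$-exchanges, one in each direction, or
\item[(E3)] any three $3$-exchanges at $z_1,z_2,z_3$, one in each direction, with $z_1+z_2+z_3\not\equiv0\pmod3$.
\end{enumerate}
Our steps on $3$-periodic states depend only on the colors and the numbers modulo $3$ found on the lanes. There are finitely many possibilities for these, which gives all bounds of the form $O(1)$ below.

\begin{lemma}\label{lem:triple}
Suppose that one direction is to perform three $3$-exchanges in a given order. Suppose that each other direction is to perform three $3$-exchanges on disjoint pairs of lanes, at positions that are distinct modulo $3$. Then three chains achieve this.
\end{lemma}
\begin{proof}
Let $z_1,z_2,z_3$ be the positions in the first direction, modulo $3$. The other directions may use their residues in any order. If the $z_k$ are distinct, they use $z_k$ and $z_k+1$ in step $k$. Otherwise, choose $r\notin\{-z_1,-z_2,-z_3\}$ and let them use $k$ and $r-k$. In both cases, (E3) applies.
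\end{proof}

Since $3\nmid p$, a single $1$-exchange consists of three $3$-exchanges as required of the other directions. We need a second example. Call a $3$-periodic layout \emph{spread} if the curves of color $1$ occupy pairwise non-adjacent lanes and all three residues modulo $3$. Moving all of them up by one lane is again such a triple. It is legal, and it preserves $\Phi_3$ modulo $3$, being spread, and being $1$-periodic. Every $1$-periodic layout is spread. Lemmas~\ref{lem:sort} and~\ref{lem:triple} now give the following.

\begin{observation}\label{obs:tidy}
If two layouts of a $3$-periodic state are spread and the third has $3\mid\Phi_3$, then a plain passage of height $O(1)$ makes the third $1$-periodic. In the other two, it only moves color $1$ up uniformly.
\end{observation}

\begin{lemma}\label{lem:refine}
Let $s$ be a power of $3$ and let $S$ be a state of scale $s$. There are plain passages of height $O(s)$ from $S$ to some state of scale $1$, and from some state of scale $1$ to $S$.
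\end{lemma}
\begin{proof}
First let $s=3$. In each direction, count lanes from a multiple of $3$ such that color $1$ occupies the lanes $-3,-2,-1$. We use a $3$-chain of gadgets $\Delta(1,3)$ with first lanes $-1,-1,-3$. It exists by~\eqref{eq:triangle} and Observation~\ref{obs:place}, since $-5\equiv-8\pmod3$. Afterwards, color $1$ occupies the lanes $-3,-2,2$ in directions $1$ and $2$, and the lanes $-2,-1,0$ in direction $3$. Next apply (E3) at
\[
(3,3,1),\qquad(-1,-1,0),\qquad(4,4,-1).
\]
Each of these exchanges moves a curve of color $1$ up past another color. In directions $1$ and $2$, color $1$ now occupies the lanes $-3,-1,4$, so these layouts are spread. In all directions, $\Phi_3$ has grown by $6$ and is still divisible by $3$. Applying Observation~\ref{obs:tidy} to directions $3$, $1$, and $2$ in turn leads to scale $1$.

The $s'$-fold subdivision of this passage leads from scale $3s'$ to scale $s'$ and has height $O(s')$. Summing over $s'=s/3,s/9,\dots,1$ proves the first claim. The point reflection $x\mapsto-x$, together with $\nu\mapsto-1-\nu$, reverses passages and preserves scales and legality. This gives the second claim.
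\end{proof}

\begin{lemma}\label{lem:transit}
Let $S,S'$ be states whose scales divide $N$. There is a plain passage of height $O(N)$ from $S$ to a state that equals $S'$ up to shifting the numbers of each color by a multiple of $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:refine}, we may assume that both scales are $1$. Let $\lambda_i$ be the current layouts and $\mu_i$ those of $S'$. After shifting the numbers in $S'$ by multiples of $N$ with sum zero in each direction, we have $\max|\lambda_i-\mu_i|=O(N)$. Put $\delta_i=\Phi_1(\mu_i)-\Phi_1(\lambda_i)$. We have $\Phi_1(\mu_i^{[t]})=\Phi_1(\mu_i)+\kappa_it$ for the constant $\kappa_i=\sum_{c<c'}2(c'-c)$. Let $\kappa=\kappa_1\kappa_2\kappa_3$.

By Lemma~\ref{lem:pad} with a common $L$ and by (E1), we can make the colors increase along the lanes $0,\dots,9$ of all directions. Then a $1$-chain of switch gadgets with first lanes $0,0,0$ is legal, turned on or not. Do this three times, rotating the gadget by $120^\circ$ each time, and turn the switches on only when their six curves have direction $i$. The values $9,8,7$ occur once in every direction. So $\delta_i$ drops by one more than the other two, within height $O(1)$.

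After $O(N)$ such steps, all $\delta_i$ are congruent modulo $\kappa N$, and still $\max|\lambda_i-\mu_i|=O(N)$. Choose a large enough $L=O(N)$ in their common residue class. Then $t_i=(L-\delta_i)/\kappa_i$ is a multiple of $N$, and by Lemma~\ref{lem:sort} exactly $L$ legal $1$-exchanges lead to $\mu_i^{[t_i]}$. Perform them by (E1).
\end{proof}

A \emph{ribbon} consists of the curves of one direction and one color with numbers $qN,\dots,qN+N-1$, for some $q\in\Z$. The next lemma is our main tool.

\begin{lemma}\label{lem:permute}
Fix a direction $i$, a color $c$, and a permutation $\pi$ of $N$ elements. From every state of scale $1$, a passage of height $O(N)$ leads to a state of scale $1$ and permutes each ribbon of this color by $\pi$. Pairs inverted by $\pi$ cross once, and no other curves of equal color cross.
\end{lemma}
\begin{proof}
Odd-even transposition sort~\cite[Section~5.3.4]{Knuth} realizes $\pi$ in $N$ rounds of disjoint adjacent transpositions, swapping exactly the inverted pairs, once each. We split each round into three. It then suffices to make any chosen set of pairs $(c,\nu),(c,\nu+1)$ with $\nu\equiv r\pmod3$ cross, for one fixed $r$, within height $O(1)$.

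Let $p=p_i$ and assume first that $c\le p-4$. We define a $3$-periodic layout $\mu$. The lanes $0,\dots,5$ get the colors
\[
c,\ c+1,\ c+2,\ c+3,\ c+4,\ c.
\]
The lanes $p,\dots,p+5$ and $2p,\dots,2p+5$ each get six increasing colors other than $c$. Every color has to appear three times per period. Sort the missing occurrences and deal them in turn to the three remaining stretches, so that the colors strictly increase along each stretch. Choose the numbers such that the one on lane $0$ is $r$ modulo $3$.

Apply Lemma~\ref{lem:pad} with $3L$ exchanges and $g=3$ to this $\mu$. In the other two directions, apply it with $L$ exchanges and $g=1$ to get increasing colors on the lanes $0,\dots,9$. By Lemma~\ref{lem:triple}, one passage does all this. Now insert a $1$-chain of switch gadgets with first lanes $0,0,0$, whose curves $1,\dots,6$ have direction $i$ and lie on increasing lanes.

When a switch is off, its curve $6$ crosses none of the curves $1,\dots,5$, and their colors increase. So all crossings are legal. In every third gadget, the curves $1$ and $6$ form a pair $(c,\nu),(c,\nu+1)$ with $\nu\equiv r$, and we turn the switch on if this pair is to cross. This does not affect the resulting layout. In direction $i$, the value $\Phi_3$ has grown by $3L+27$. The other layouts are $1$-periodic, so Observation~\ref{obs:tidy} takes us back to scale $1$.

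For $c>p-4$, use the colors $c,c-4,c-3,c-2,c-1,c$ and number the six curves by decreasing lanes.
\end{proof}

\subsection{The Band}\label{sec:band}

From now on, colors of different directions count as different. Let $m=65$. List all $2m$ colors as follows: colors $1,\dots,31$ of direction $1$, then colors $65,\dots,1$ of direction $3$, then colors $1,\dots,34$ of direction $2$. We name the entries of this list
\[
r_1,\dots,r_m,\ \ell_m,\dots,\ell_1.
\]
By Lemma~\ref{lem:gadget} and legality, every passage has the following property.
\begin{enumerate}
\item[($\ast$)] Whenever curves of different colors cross, the one earlier in the list passes the later one. In particular, they cross at most once.
\end{enumerate}
For the second part, extend the passage by the lattice to the whole plane. The curves become simple and unbounded at both ends, so their crossings alternate in orientation.

The \emph{band} is a concatenation of passages that begins and ends at scale $N$. It is bounded above by a lattice path that repeats $31$ steps $-Ne_2$ followed by $34$ steps $Ne_1$. We regard the steps as sites and number them consecutively. Each site is crossed by a ribbon of right-goers and a ribbon of left-goers. Their directions are $1$ and $3$ at the sites $1,\dots,31$, and $3$ and $2$ at the sites $32,\dots,65$. By Lemma~\ref{lem:transit}, we may therefore require that
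\begin{equation}\label{eq:top}
\text{the sites congruent to $j$ modulo $m$ carry $r_j$ and $\ell_{m+1-j}$}\qquad(1\le j\le m).
\end{equation}
At the bottom, we start with a point reflection of this path and this pattern. Everything in the band will be invariant under translation by $NP$, which is a shift by $m$ sites.

\paragraph*{Slits and reversals.}
A \emph{mirror step} goes to a suitable state of scale $d$ by Lemma~\ref{lem:transit} and then applies a $d$-chain of mirror gadgets. The chain is positioned as the $d$-fold subdivision of a chain from (E1). The step \emph{cuts} two colors of one direction, meaning that each of their curves crosses a slit. In each other direction it \emph{reverses} one color, meaning that it reverses every block of numbers $qd,\dots,qd+d-1$.

We are free to choose the two cut colors. In each other direction $j$, we can reverse any color except $1$ and $p_j$: as the block it changes places with, take color $1$ or $p_j$, whichever is legal.

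We use $16$ mirror steps to cut all colors of direction $1$, then $33$ for direction $3$, and then $17$ for direction $2$. Each color is cut once, except that two colors are cut twice. We choose the reversed colors such that
\begin{enumerate}
\item[(R)] each color is reversed at most twice, a color $\ell_j$ only before its first cut, and a color $r_j$ only after its last cut.
\end{enumerate}
This is possible. Direction $2$ needs $49$ reversals, all before its cuts, and has $32$ eligible colors. Direction $1$ needs $50$ reversals, all after its cuts, and has $29$ eligible colors. Direction $3$ needs $16$ reversals before its cuts, for which we use its colors $2,\dots,17$, and $17$ afterwards, for which we use its colors $32,\dots,48$.

\paragraph*{Cables.}
The upper cap will join each ribbon of color $r_j$ to a ribbon of color $\ell_j$ by $N$ parallel curves, and so will the lower cap. The slits then divide the ribbons into \emph{cables} of $N$ arcs each, and these arcs will be our edges. There are three kinds of cables, each with one \emph{active} part in the band.
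\begin{itemize}
\item An \emph{upper} cable runs from the last cut of an $r_j$-ribbon through the upper cap to the last cut of an $\ell_j$-ribbon. Its $r_j$-part is active.
\item A \emph{lower} cable runs from the first cut of an $r_j$-ribbon through the lower cap to the first cut of an $\ell_j$-ribbon. Its $\ell_j$-part is active.
\item A \emph{middle} cable runs between two cuts of one ribbon and is active throughout.
\end{itemize}
By (R), a cable undergoes at most two reversals, and only in its active part.

Identify the arcs of a cable with the points $(x,y)\in\{1,\dots,d\}^2$. For an angle $\theta$, let $\theta^-$ and $\theta^+$ be the orders of these points by $x\cos\theta'+y\sin\theta'$, for $\theta'$ just below and just above $\theta$. Let $\theta_0<\theta_1<\theta_2<\theta_3$ be the angles of the vectors $(1,-1)$, $(1,0)$, $(0,1)$, and $(-1,2)$, so that $\theta_3-\theta_0<180^\circ$. Choose the identification such that the cable starts in the order $\theta_0^+$.

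Using Lemmas~\ref{lem:transit} and~\ref{lem:permute}, we insert passages that permute the active part as follows. Before its $k$-th reversal, if there is one, we bring it to the order $\theta_k^-$. The blocks of $d$ arcs are then the columns or the rows of the grid, so the reversal produces $\theta_k^+$. After all its reversals and before the active part ends, we bring it to the order $\theta_3^-$. This completes the band. It consists of $O(1)$ passages and has height $O(N)$.

\paragraph*{Vertices.}
At the start of a cable, the arcs with equal $x-y$ are consecutive. At its end, the arcs with equal $2y-x$ are consecutive. This defines $O(d)$ groups at either end. Divide each slit between its two colors, and between any two consecutive curves that belong to different groups on at least one side of the slit. Make the pieces disjoint by shortening them slightly, and contract each piece to a vertex.

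Every cut of a ribbon involves $d$ slits and yields $O(d)$ vertices, and no other ribbon meets these vertices. All cells that met a slit are now replaced by cells incident to a vertex. \emph{Hence there is no $4_0$-cell inside the band.}

\begin{lemma}\label{lem:cable}
Two edges of the same cable have at most one point in common.
\end{lemma}
\begin{proof}
The corresponding grid points have equal projections for at most one $\theta\in[\theta_0,\theta_3]$. The edges share their first vertex only if $\theta=\theta_0$, and their last vertex only if $\theta=\theta_3$. They cross only when their order changes. This requires $\theta_0<\theta<\theta_3$ and happens at most once.
\end{proof}

\subsection{The Caps}\label{sec:caps}

We use $-x_3/N$ as the horizontal coordinate, up to an additive constant. It grows by one per site, and we number the bottom sites accordingly. Since the band has height $O(N)$, there is a constant $\Lambda$ such that every curve stays, within the band, at horizontal distance at most $\Lambda$ from both its top site and its bottom site.

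We build the upper cap from rows, treating each site as a single edge and each ribbon as a single curve, and take the $N$-fold subdivision at the end. Sites keep their numbers from row to row. A right-goer and a left-goer that are joined in a triangle form an \emph{arch}, with a left and a right \emph{leg}. The legs stay on their respective sides of this triangle. The \emph{width} of the arch is the distance between the sites at which its legs leave the band. We start from~\eqref{eq:top} and use Observation~\ref{obs:rows} throughout.

\emph{First phase.} This phase has period $m$ and stages $j=1,\dots,m-1$. At the start of stage $j$, the sites $1,j+1,\dots,m$ remain. Site $1$ carries $r_j$ and $\ell_m$. The other sites carry $r_{j+1},\dots,r_m$ in this order, and $\ell_j,\dots,\ell_{m-1}$ in some order. Repeat the row with $\sR$ on site $1$ and $\sL$ elsewhere. Each repetition moves $r_j$ by $m$ sites and shifts $\ell_j,\dots,\ell_{m-1}$ cyclically. End the stage with a row in which $\ell_j$ arrives at site $j+1$, and put a triangle on this site instead. This joins $r_j$ to $\ell_j$ and moves $r_{j+1}$ to site $1$ of the next period.

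A stage can be made as long as we like. So we can ensure that the width $w_j$ of the arches of stage $j$ satisfies $w_j\ge w_{j-1}+10\Lambda$, where $w_0=0$.

\emph{Second phase.} One site per period remains, carrying $r_m$ and $\ell_m$. Divide these sites into groups of $W$ consecutive ones. Add $W$ rows, each with a triangle on the last remaining site of every group and $\sL$ elsewhere. Row $k$ joins the right-goer that began this phase at position $W+1-k$ of a group to the left-goer that began it at position $k$ two groups later. So the widths are at least $Wm$ and grow by $2m$ from row to row. We choose $W$ with $Wm\ge w_{m-1}+10\Lambda$. The last row consists of triangles with a common apex, the pole.

The lower cap is the point reflection of a cap of the same kind. We choose all its widths to exceed all widths of the upper cap by at least $10\Lambda$. None of these choices depends on $d$.

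\begin{lemma}\label{lem:different}
Two edges of different cables have at most one point in common.
\end{lemma}
\begin{proof}
First consider two upper cables. They have no common vertex. Ignore the slits and extend the two edges along their zigzags to arches $A$ and $B$ with feet on the bottom of the band.

Suppose that $A$ is closed in an earlier row than $B$. We claim that at each crossing, either the left leg of $A$ passes a leg of $B$, or a leg of $B$ passes the right leg of $A$. In the band, this follows from $(\ast)$, as different ribbons of one color do not cross. In the cap, right-goers pass left-goers, and a moving curve crosses curves of its own role only if they are closed later. This proves the claim.

The strip between the bottom of the band and the row closing $B$ contains $A$, and the legs of $B$ divide it into three parts. By the claim, when we follow $A$ from its left foot to its right foot, we move through these parts from left to right. Two crossings thus require the feet of $A$ to enclose those of $B$. If $A$ is closed in the first phase, this is impossible, since $B$ is wider by at least $10\Lambda$. Otherwise, both arches have the colors $r_m$ and $\ell_m$. All ribbons of one color are shifted by the same number of sites between top and bottom. So $B$ is wider by at least $2m$ sites at the bottom as well, and again its feet are not enclosed.

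Now suppose that $A$ and $B$ are closed in the same row, with $A$ on the left. Their left legs do not cross, and neither do their right legs. Hence only the right leg of $A$ and the left leg of $B$ can cross, and all such crossings have the same orientation. As $A$ separates the region above the bottom of the band, there is at most one. Two lower cables are treated symmetrically.

In all other cases, the edges can meet only in the band, where each of them consists of one or two legs. Two legs have at most one point in common. This follows from $(\ast)$ for different colors. For different ribbons of one color they are disjoint, and in the same ribbon they share at most a vertex. Moreover, the sites of two legs that meet are at distance at most $2\Lambda$. If two different pairs of legs met, then some width, or the difference between an upper and a lower width, would be at most $4\Lambda$. This contradicts the choice of the widths.
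\end{proof}

\begin{proof}[Proof of Construction~\ref{con:40}]
The band and the two caps have a common period of $O(1)$ sites, and every edge extends over $O(1)$ sites. Take the quotient by a constant multiple of this period that is more than twice the extent of every edge. We obtain a connected drawing on the sphere. Two of its edges meet in at most one pair of lifts, up to translation, and no edge meets a translate of itself. So the drawing is simple by Lemmas~\ref{lem:cable} and~\ref{lem:different}.

There are $O(1)$ cables, and hence $O(d)$ vertices and at least $N=d^2$ edges. There is no $4_0$-cell inside the band. The caps are $N$-fold subdivisions of triangulations with $O(1)$ vertices, and only these vertices can have degree $4$. So there are $O(1)$ cells of type $4_0$, which we destroy using Observation~\ref{obs:subdivide}.

The result has at most $Cd$ vertices for an absolute constant $C$. Given $n$, take the largest power $d$ of $3$ with $Cd\le n$, and subdivide edges until there are exactly $n$ vertices.
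\end{proof}

\section{Drawings without $4_1$-Cells}\label{sec:41}

A $4_1$-cell at a vertex $v$ requires two edges at $v$ whose first crossings are with the same edge. The next lemma rules this out. It is a version of the local redrawing step in~\cite{HUV}, adapted to our situation.

\begin{lemma}\label{lem:local}
Consider rays starting at a point $v$ and lines through $v$, no two of them overlapping. Let $h_1,\dots,h_t$ with $t\ge2$ be halves of distinct lines, in counterclockwise order around $v$. Suppose that each sector between $h_i$ and $h_{i+1}$ contains at most one ray, and that this ray splits it into two angles below $180^\circ$. Then we can redraw the curves near $v$ such that no line contains $v$, the rays meet only in $v$, any two curves meet at most once, and the rays have their first crossings with distinct lines.
\end{lemma}
\begin{proof}
Let $v$ be the origin, and let $u_i$ be the unit vector obtained by turning $h_i$ counterclockwise by $90^\circ$. Translate the line of $h_i$ to $\{x:\langle x,u_i\rangle=1\}$, and all other lines to distance more than $1$ from $v$. Replace the ray following $h_i$, if there is one, by the segment from $v$ to $u_i$ and a ray from $u_i$ in the original direction. The new curve first crosses the line of $h_i$, at $u_i$, and it crosses each line at most once.

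By the condition on the angles, every point $x$ on its unbounded part satisfies $\langle x,u_i\rangle\ge1>\langle x,u_{i+1}\rangle$. For any $x$, the indices $j$ with $\langle x,u_j\rangle\ge1$ form a cyclic interval, so $x$ determines $i$. Hence the new rays meet only in $v$. Outside a large disk, all curves are disjoint and appear in their original cyclic order. We shrink this disk and use it in place of a small neighborhood of $v$.
\end{proof}

\begin{construction}\label{con:41}
For every sufficiently large $n$, some simple $4_1$-free drawing has $n$ vertices and $\Omega(n^2)$ edges.
\end{construction}
\begin{proof}
Let $k$ be a multiple of $5$, and let $w_0,\dots,w_7$ be the nonzero vectors of $\{-1,0,1\}^2$ in counterclockwise order, with indices modulo $8$. On the unit sphere, let $M_j$ be the meridian from pole to pole in direction $w_j$. For $z=(a,b)\in\{1,\dots,k\}^2$, let $C_z$ be the great circle in the plane $x_3=ax_1+bx_2$. It meets $M_j$ in the point with direction $(w_j,\langle z,w_j\rangle)$. So the circles meet each meridian in fewer than $2k$ points.

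The \emph{phase} of $z$ is the residue $\varphi\in\{0,\dots,4\}$ of $a+2b$ modulo $5$. If $\varphi\ne4$, we take as edges the eastward arcs of $C_z$ from $M_\varphi$ to $M_{\varphi+3}$ and from $M_{\varphi+4}$ to $M_{\varphi+7}$. This gives $8k^2/5$ edges with fewer than $16k$ endpoints, which are the vertices. The two arcs on one circle are disjoint, and no arc contains antipodal points. Hence any two edges have at most one point in common, although edges still pass through vertices.

Let $v$ be a vertex on $M_j$. Ordered by their slopes at $v$, the circles through $v$ correspond to consecutive grid points on a line orthogonal to $w_j$. Consecutive points differ by $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, or $\pm(1,-1)$. In each case, $a+2b$ changes by a fixed nonzero residue modulo $5$. So between two circles of equal phase, every other phase occurs.

A circle of phase $\varphi\ne4$ through $v$ carries an edge leaving $v$ eastwards if $\varphi\equiv j\pmod4$, an edge leaving $v$ westwards if $\varphi\equiv j+1$, and an edge passing through $v$ otherwise. Select the eastern halves of the passing edges with $\varphi\equiv j+2$ and the western halves of those with $\varphi\equiv j+3$. In addition, draw two very short and almost vertical new edges through $v$, with endpoints of degree $1$. Select the northern half of one and the southern half of the other. The selected halves separate any two edges leaving $v$, and the two short edges guarantee the condition on the angles. So Lemma~\ref{lem:local} applies at $v$.

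We apply it at every such vertex, and then perturb the edges to remove multiple crossings. Any two curves involved in one of these local changes met there before, and they meet there at most once afterwards. So the drawing is simple. It has fewer than $80k$ vertices, and at no vertex do two edges have their first crossing with the same edge.

Each connected component of the drawing inherits these properties and is thus $4_1$-free. Some component has at least $k/50$ times as many edges as vertices. As its graph is simple, it has at least $k/50$ vertices, and hence $\Omega(k^2)$ edges. Given $n$, take the largest $k$ with $80k\le n$ and add the missing vertices by Observation~\ref{obs:subdivide}.
\end{proof}

Since simple drawings are non-homotopic, Constructions~\ref{con:40} and~\ref{con:41} and the earlier bounds quoted in Table~\ref{tab:summary} prove Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

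For simple graphs, the order of growth of the edge density is now known for every forbidden cell type. However, our constants are small, especially for $4_0$, and the only upper bound we have is $\binom n2$. All other types of quadratic density can be avoided in drawings of large complete graphs.

\begin{problem}
Does every simple drawing of a large complete graph contain a $4_0$-cell? Does it contain a $4_1$-cell?
\end{problem}

Our two constructions do not combine. Contracting a slit turns its quadrilaterals into $4_1$-cells, and the great-circle construction gives no control over cells away from the vertices.

\begin{problem}
What is the edge density of simple drawings that are both $4_0$-free and $4_1$-free?
\end{problem}

\end{document}
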